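\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\wt}{\widetilde}
\newcommand{\pt}{\partial}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\db}{{\overline\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\reg}{{\mathrm{reg}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{A short construction of fiberwise Ricci flat K\"ahler forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braun, Choi and Schumacher proved that the Ricci flat metrics in an effective
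polarized family of Calabi-Yau manifolds come from one K\"ahler form on the
total space, under a cohomological condition and a uniform lower bound for the
Green's functions. We derive their theorem from a single elliptic equation,
applied to all the forms $\omega+t\Theta$ at once. Here $\omega$ is fiberwise
Ricci flat and $\Theta$ is the curvature form of the relative canonical bundle.
\end{abstract}

\maketitle

\section{Introduction}
By Yau's theorem \cite{yau}, a compact K\"ahler manifold with vanishing first
real Chern class, here called a \emph{Calabi-Yau manifold}, carries exactly one
Ricci flat metric in each K\"ahler class. In a polarized family these metrics
define the Weil-Petersson form on the base, and one would like them to be the
restrictions of a K\"ahler form on the total space. For effective families of
canonically polarized manifolds, the curvature of the relative canonical bundle
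is such a form \cite{sch12}. For Calabi-Yau fibers this curvature vanishes in
fiber direction. Moreover, the usual fiberwise Ricci flat form in a K\"ahler
class of the total space need not be semi-positive \cite{cgp}.

Let $(f:\cX\to S,\lambda)$ be a polarized family of $n$-dimensional Calabi-Yau
manifolds $\cX_s$ with Ricci flat forms $\omega_s\in\lambda_s$. Write $g$ for
the determinant of the fiber metrics in local coordinates, so that
$\Theta=\ddb\log g$ is the curvature form of $K_{\cX/S}$. Braun, Choi and
Schumacher \cite{bcs} established the formula
\begin{equation}\label{eq:relcan}
\Theta=\frac{1}{\vol(\cX_s)}\,f^*\omega^{WP}
\end{equation}
and deduced the following result, for which we give a simpler proof.

\begin{theorem}[\cite{bcs}]\label{th}
Let $(f:\cX\to S,\lambda)$ be an effective polarized family of Calabi-Yau
manifolds over a reduced complex space. Suppose that one of the following holds:
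\begin{itemize}
\item[(a)] $\lambda$ is induced by a class in the $\pt\db$-cohomology
$H^{1,1}(\cX)_\R$;
\item[(b)] $b_1(\cX_s)=0$ for all $s\in S$.
\end{itemize}
Suppose also that the Green's functions of $(\cX_s,\omega_s)$ satisfy
$G_s\geq -K$ with a constant $K$ independent of $s$. Then $\cX$ carries a
K\"ahler form $\wt\omega$ with $\wt\omega|\cX_s=\omega_s$ for all $s\in S$.
\end{theorem}

One can take $\wt\omega=\omega_\cX+c\,f^*\omega^{WP}$ for any $c>K$, with
$\omega_\cX$ as in Proposition~\ref{pr:omega}. Situations in which the bound on
$G_s$ is known, such as uniformly bounded diameter, are discussed in
\cite[Section~1]{bcs}.

The main difficulty is to show that $\Theta$ comes from the base. In \cite{bcs}
the mixed components of $\Theta$ are shown to be parallel by Bochner's method,
are identified with the divergence of the Kodaira-Spencer forms, and are then
removed by an elliptic equation for the $\Theta$-norm of horizontal lifts. The
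resulting harmonicity of the Kodaira-Spencer forms enters the derivation of a
second elliptic equation, for the $\omega_\cX$-norm. Another route is to
trivialize a power of the canonical bundle along the fibers, as in
\cite{tos,cgp}. It requires the theorem that this bundle is torsion \cite{bea}.

We use only the second equation, in a form which holds for every closed,
fiberwise positive $(1,1)$-form $\omega$. It implies that the $\Theta$-norm of a
horizontal lift has non-negative integral over the fiber. If $\omega$ is
fiberwise Ricci flat, then so is $\omega+t\Theta$, and for this form the
integral is an affine function of $t\in\R$. Being non-negative, it has slope
zero, and this says precisely that the mixed components of $\Theta$ vanish.
Bochner's method, the first equation and the torsion theorem all drop out of
this step. Harmonicity is needed only to recognize the resulting form on $S$ as
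the Weil-Petersson form.

This argument (Proposition~\ref{pr:theta}) appears to be new. The other
ingredients are known, and we include their proofs. The elliptic equation is due
to Schumacher \cite{sch12} in the canonically polarized case and to P\u aun
\cite{paun} in general; see also \cite{bcs15,cgp} and \cite[Theorem~4.2]{ww}.
Berman \cite{ber} found its parabolic version for relative K\"ahler-Ricci flows,
of which $\omega+t\Theta$ is an unnormalized example. The form $\omega_\cX$ goes
back to Fujiki and Schumacher \cite{fs}. The estimate by the Green's function,
and the use of unobstructedness for singular base spaces, are taken from
\cite{bcs}.

\section{Polarized families and their $(1,1)$-classes}
A \emph{polarized family} is a proper holomorphic submersion $f:\cX\to S$ with
connected fibers over a reduced space, together with a section $\lambda$ of
$R^2f_*\R$ whose values $\lambda_s$ are K\"ahler classes
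(cf.\ \cite[Section~2]{bcs}). It is \emph{effective} if the Kodaira-Spencer maps
$T_sS\to H^1(\cX_s,\cT_{\cX_s})$ are injective on all Zariski tangent spaces.

Smooth functions and forms on a reduced space $Y$ are those on $Y_\reg$ that
extend, near each point of $Y$, to an ambient manifold. A K\"ahler form is
locally $\ddb$ of a smooth function that is strictly plurisubharmonic on such a
manifold. The space $H^{1,1}(Y)_\R$ consists of the locally $\ddb$-exact real
$(1,1)$-forms modulo the globally exact ones. It equals $H^1(Y,\cP_Y)$, where
$\cP_Y$ is the kernel of $\ddb$ on smooth real functions.

Taking imaginary parts gives an exact sequence $0\to\R\to\cO_Y\to\cP_Y\to0$
(for singular $Y$ see Lemma~\ref{le:ph}), and hence an exact sequence
\[
R^1f_*\cO_\cX\longrightarrow R^1f_*\cP_\cX\longrightarrow R^2f_*\R
\longrightarrow R^2f_*\cO_\cX .
\]
We scale the middle arrow so that it sends a form to its de~Rham classes on the
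fibers. A section of $R^1f_*\cP_\cX$ with image $\lambda$ will be called a
\emph{refinement} of $\lambda$.

\begin{lemma}\label{le:ref}
Refinements exist locally on $S$, and globally under {\rm(a)} or {\rm(b)}. If
the family is the restriction of a polarized family over a manifold $B\supset S$,
then every refinement extends locally to a refinement over $B$.
\end{lemma}

\begin{proof}
The Hodge numbers of the fibers are locally constant. By Grauert's base change
theorem \cite{gra}, $R^qf_*\cO_\cX$ is therefore a vector bundle with fibers
$H^q(\cX_s,\cO_{\cX_s})$. The image of $\lambda$ in $R^2f_*\cO_\cX$ has the
values $\lambda_s^{0,2}=0$, so it vanishes. Thus local refinements exist, and
two of them differ locally by the image of a section of $R^1f_*\cO_\cX$. In
case~(b) this bundle is zero, so they patch. In case~(a) the given class is a
global refinement. For the last statement, choose any local refinement over $B$.
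Over $S$ it differs from the given one by the image of a section of
$R^1f_*\cO_\cX$. Extend this section to $B$ and subtract its image.
\end{proof}

\section{Families of Calabi-Yau manifolds}
From here until Section~\ref{se:sing}, the base $S$ is smooth and the fibers are
Calabi-Yau manifolds. On a fiber with K\"ahler form $\omega_s$ we put
$dV=\omega_s^n/n!$. The volume $\vol(\cX_s)$ is locally constant in $s$.

\begin{proposition}[cf.\ {\cite[Prop.~3.6]{fs}}]\label{pr:omega}
For each refinement of $\lambda$ there is a unique closed real $(1,1)$-form
$\omega_\cX$ on $\cX$ that represents it locally over $S$, restricts to the
Ricci flat forms $\omega_s$, and satisfies
\begin{equation}\label{eq:norm}
\int_{\cX/S}\omega_\cX^{n+1}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Adding the pull-back of a $(1,1)$-form $\beta$ on $S$ changes the left side of
\eqref{eq:norm} by $(n+1)!\vol(\cX_s)\,\beta$. Locally over $S$, two solutions
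differ by $\ddb u$, where $u$ is pluriharmonic, hence constant, on each fiber.
So they differ by a pull-back, which vanishes by \eqref{eq:norm}.

By uniqueness it suffices to prove existence over a small ball, where the
refinement is represented by a form $\tau$. Write
$\omega_s=\tau|\cX_s+\ddb u_s$ with $\int_{\cX_s}u_s\,dV=0$. The linearized
Monge-Amp\`ere operator is the Laplacian, which is invertible on functions of
mean zero. By the implicit function theorem the $u_s$ thus form a smooth
function $u$ on the total space. The fiber integral of $(\tau+\ddb u)^{n+1}$ is
a closed real $(1,1)$-form on the ball, so it is $\ddb$-exact. Subtracting the
appropriate multiple of its pull-back from $\tau+\ddb u$ gives $\omega_\cX$.
\end{proof}

\subsection{Horizontal lifts and the elliptic equation}
We write $\langle\ ,\ \rangle_\eta$ for the hermitian form of a real
$(1,1)$-form $\eta$. Let $\omega$ be \emph{any} closed real $(1,1)$-form on
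$\cX$ that is positive definite on the fibers. The fiber metrics
$(g_{\alpha\ol\beta})$ determine $dV$, the Laplacian
$\Box=-g^{\ol\beta\alpha}\pt_\alpha\pt_{\ol\beta}$, and the closed form
$\Theta=\ddb\log g$ on $\cX$, where $g=\det(g_{\alpha\ol\beta})$.

A vector $\xi\in T_sS$ has a unique lift $v$ along $\cX_s$ that is
$\omega$-orthogonal to $\cX_s$, its \emph{horizontal lift}. On $\cX_s$ we set
\[
\varphi=\langle v,v\rangle_\omega,\qquad A=\db v .
\]
As for any lift, $A$ is a $\db$-closed $(0,1)$-form with values in
$\cT_{\cX_s}$ that represents the Kodaira-Spencer class of $\xi$.

\begin{lemma}[\cite{sch12,paun}]\label{le:ell}
On $\cX_s$ we have
\begin{equation}\label{eq:ell}
\Box\varphi=|A|^2-\langle v,v\rangle_\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\pt/\pt z^0$ for a coordinate $z^0$ on $S$ that vanishes at $s$. The
other base coordinates are kept fixed, and Greek indices refer to fiber
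coordinates $z^1,\dots,z^n$. Write $\omega=\ddb p$ locally and denote partial
derivatives of $p$ by subscripts. Then $g_{\alpha\ol\beta}=p_{\alpha\ol\beta}$
and
\[
v=\pt_0-g^{\ol\beta\alpha}p_{0\ol\beta}\,\pt_\alpha,\qquad
\varphi=p_{0\ol0}-g^{\ol\beta\alpha}p_{0\ol\beta}\,p_{\alpha\ol0}.
\]
Given $x\in\cX_s$, choose the $z^\alpha$ as normal coordinates for the fiber at
$x$, and add multiples of $z^0$ to them so that $v(x)=\pt_0$. At $x$ we then
have
\begin{equation}\label{eq:coord}
p_{\alpha\ol\beta}=\delta_{\alpha\beta},\qquad p_{\alpha\ol\beta\gamma}=0,
\qquad p_{0\ol\beta}=0 .
\end{equation}
In particular $A^\beta_{\ol\gamma}=-p_{0\ol\beta\ol\gamma}$ at $x$. Both
$p_{0\ol\beta}$ and $p_{\alpha\ol0}$ vanish there, so in $\Box\varphi$ each of
them must be differentiated once. Summing over Greek indices, we get at $x$
\begin{align*}
\Box\varphi&=-\sum p_{0\ol0\gamma\ol\gamma}+\sum|p_{0\ol\beta\gamma}|^2
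+\sum|p_{0\ol\beta\ol\gamma}|^2,\\
\langle v,v\rangle_\Theta=(\log g)_{0\ol0}
&=\phantom{-}\sum p_{0\ol0\gamma\ol\gamma}-\sum|p_{0\ol\beta\gamma}|^2 .
\end{align*}
The sum of these two lines is \eqref{eq:ell}.
\end{proof}

\subsection{The curvature form comes from the base}

\begin{proposition}\label{pr:theta}
If $\omega$ is Ricci flat on the fibers, then $\Theta=f^*\theta$ for a closed
real $(1,1)$-form $\theta$ on $S$, and
\begin{equation}\label{eq:theta}
\vol(\cX_s)\,\langle\xi,\xi\rangle_\theta=\int_{\cX_s}|A|^2\,dV .
\end{equation}
\end{proposition}

\begin{proof}
Ricci flatness means that $\Theta$ restricts to zero on the fibers. For every
$t\in\R$ the closed form
\[
\omega_t=\omega+t\Theta
\]
therefore induces the same fiber metrics as $\omega$, and with them the same
$dV$, $\Box$ and $\Theta$. Define a vector field $w$ on $\cX_s$ by requiring
$\langle w,u\rangle_\omega=\langle v,u\rangle_\Theta$ for all vertical vectors
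$u$. Then $\langle v-tw,u\rangle_{\omega_t}=0$, so $v_t=v-tw$ is the horizontal
lift of $\xi$ for $\omega_t$, and
\[
\langle v_t,v_t\rangle_\Theta=\langle v,v\rangle_\Theta-2t\,|w|^2 .
\]
Apply Lemma~\ref{le:ell} to $\omega_t$ and integrate over the fiber:
\begin{equation}\label{eq:affine}
0\leq\int_{\cX_s}|\db v_t|^2\,dV
=\int_{\cX_s}\langle v,v\rangle_\Theta\,dV-2t\int_{\cX_s}|w|^2\,dV .
\end{equation}
Letting $t\to+\infty$ shows that $w=0$.

As $s$ and $\xi$ are arbitrary, every vertical vector lies in the kernel of
$\Theta$. Since $d\Theta=0$, Cartan's formula shows that $\Theta$ is also
invariant under vertical vector fields. The fibers are connected, so
$\Theta=f^*\theta$. Now \eqref{eq:theta} is \eqref{eq:affine} at $t=0$.
\end{proof}

\section{The K\"ahler form on the total space}

\subsection{The Weil-Petersson form}
The Weil-Petersson norm $\|\xi\|$ is defined as the $L^2$-norm of the harmonic
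representative of the Kodaira-Spencer class of $\xi$. In the situation of
Proposition~\ref{pr:theta} this representative is $A$. Indeed, by
\eqref{eq:coord} we have at $x$
\[
(\db^{\,*}\!A)^\alpha
=\sum\pt_\gamma\pt_{\ol\gamma}\bigl(g^{\ol\beta\alpha}p_{0\ol\beta}\bigr)
=\sum p_{0\ol\alpha\gamma\ol\gamma}=(\log g)_{0\ol\alpha}=0 ,
\]
because $\Theta$ is a pull-back. Thus \eqref{eq:theta} says that
$\omega^{WP}=\vol(\cX_s)\,\theta$. By Lemma~\ref{le:ref} and
Proposition~\ref{pr:omega}, a suitable $\omega$ always exists locally over $S$.
This proves \eqref{eq:relcan} and shows that $\omega^{WP}$ is closed.

\subsection{Smooth base spaces}
The Green's function is characterized by $\int_{\cX_s}G_s(x,\cdot)\,dV=0$ and
$\chi(x)=\int_{\cX_s}G_s(x,\cdot)\,\Box\chi\,dV$ for all $\chi$ of mean zero.

\begin{proof}[Proof of Theorem~\ref{th} for smooth $S$]
Choose a global refinement by Lemma~\ref{le:ref}, and let $\omega=\omega_\cX$ be
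the form of Proposition~\ref{pr:omega}. For $c>K$ the form
$\wt\omega=\omega_\cX+c\,f^*\omega^{WP}$ is closed and restricts to $\omega_s$
on $\cX_s$.

Let $\xi\in T_sS$. The value of the fiber integral \eqref{eq:norm} on $\xi$ is
$(n+1)!\int_{\cX_s}\varphi\,dV$, so $\varphi$ has mean zero. By
Proposition~\ref{pr:theta}, the term $\langle v,v\rangle_\Theta$ in
\eqref{eq:ell} is constant on $\cX_s$. Hence
\[
\varphi(x)=\int_{\cX_s}G_s(x,\cdot)\,|A|^2\,dV\geq-K\,\|\xi\|^2 .
\]
Every tangent vector of $\cX$ at a point of $\cX_s$ is a sum $v+u$ of the
horizontal lift of some $\xi$ and a vertical vector, and
\begin{equation}\label{eq:final}
\langle v+u,v+u\rangle_{\wt\omega}=\varphi+c\,\|\xi\|^2+|u|^2
\geq(c-K)\,\|\xi\|^2+|u|^2 .
\end{equation}
Effectiveness gives $\|\xi\|>0$ for $\xi\neq0$, so $\wt\omega$ is positive
definite.
\end{proof}

\begin{remark}
The estimate \eqref{eq:final} does not use effectiveness. It gives
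$\omega_\cX+K f^*\omega^{WP}\geq0$ along each fiber on which $G_s\geq-K$.
\end{remark}

\subsection{Singular base spaces}\label{se:sing}
Like \cite{bcs}, we rely here on the unobstructedness theorem
\cite{tian,todorov,ran}, in its polarized version:

\smallskip
\noindent\emph{A polarized Calabi-Yau manifold $(X,\lambda_X)$ is the central
fiber of a polarized family $\pi:\cU\to B$ over a ball, with injective
Kodaira-Spencer map at the center, from which every polarized deformation of
$(X,\lambda_X)$ over a reduced space is locally induced.}
\smallskip

\noindent Here $B$ is the locus in the smooth Kuranishi space where $\lambda_X$
remains of type $(1,1)$. Its equations have the differential
$\cup\lambda_X:H^1(X,\cT_X)\to H^2(X,\cO_X)$, which is onto by the hard
Lefschetz theorem with coefficients in the unitary flat bundle $K_X^{-1}$.

\begin{proof}[Proof of Theorem~\ref{th} in general]
Choose a global refinement and $c>K$. The smooth case gives a form $\wt\omega$
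on $\cX_\reg=f^{-1}(S_\reg)$. Fix $s\in S$, and let $\pi:\cU\to B$ be the above
family for $\cX_s$. Near $s$ our family is induced by a map $S\to B$. By
effectiveness its differential is injective on $T_sS$, so it is an embedding
near $s$. After shrinking $B$, extend the refinement by Lemma~\ref{le:ref}, and
consider
\[
\omega_\cU+c\,\pi^*\omega^{WP}_B ,
\]
with $\omega_\cU$ from Proposition~\ref{pr:omega}. The conditions that
characterize $\omega_\cU$, and the definition of the Weil-Petersson form, are
compatible with restriction to $S_\reg$. So this form extends $\wt\omega$.

The estimate \eqref{eq:final} along a fiber involves only the Green's function
of that fiber. It therefore applies to all tangent vectors of $\cU$ along
$\cX_s$. Thus the extension is a K\"ahler form on a neighborhood of $\cX_s$ in
$\cU$, and it restricts to $\omega_s$ on $\cX_s$. As $s$ is arbitrary, the
theorem follows.
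\end{proof}

It remains to justify the description of $\cP_Y$ on singular spaces, a
foundational point for which we claim no novelty (cf.\ \cite[Section~1]{fs}). It
also shows that the local potentials of $\wt\omega$ differ by real parts of
holomorphic functions, as some definitions of a K\"ahler space require.

\begin{lemma}\label{le:ph}
A smooth real function $h$ on a reduced space $Y$ that is pluriharmonic on
$Y_\reg$ is locally the real part of a holomorphic function.
\end{lemma}

\begin{proof}
Let $0\in Y\subset\C^N$ and $h(0)=0$, and let $\mathfrak m$ be the maximal ideal
of $R=\cO_{Y,0}$. Let $F$ be twice the purely holomorphic part of the Taylor
series at $0$ of an extension of $h$. Take a desingularization $\mu:Y'\to Y$.
The function $h\circ\mu$ is pluriharmonic and vanishes on the compact set
$E=\mu^{-1}(0)$. Near $E$ it is thus the real part of a holomorphic function $H$
that vanishes on $E$. At each point of $E$ the Taylor series of $H$ is
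$F\circ\mu$. By Grauert's coherence and comparison theorems \cite{gra},
$M=(\mu_*\cO_{Y'})_0$ is a finite $R$-module with completion
$\varprojlim H^0(E,\cO_{Y'}/\mathfrak m^k\cO_{Y'})$. Hence $H=F$ in this
completion, and $H\in R+\mathfrak m^kM$ for all $k$. Krull's intersection
theorem for $M/R$ gives $H\in R$.
\end{proof}

\end{document}
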